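\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Laurent Series \& Planar Polynomial Vector Fields]{Laurent Series and non-Integrability of Planar Polynomial Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Acosta-Hum\'anez, L\'azaro, Morales-Ruiz and Pantazi deduces the rational non-integrability of a planar polynomial field from two hypotheses, (H1) and (Hk), along a rational solution. Its proof rests on the Morales--Ramis--Sim\'o theorem. We replace that proof by a comparison of three coefficients of a Laurent series. This excludes rational first integrals for every $k$, and commuting rational fields for $k=2,3$. For $k\geq4$ the assertion about commuting fields turns out to be false: one quadratic field is a counterexample for all these $k$. We prove a corrected version for every $k$. The same arguments settle the conjecture of those authors on elementary first integrals.
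\end{abstract}

\maketitle

\section{Introduction}

Obstructions to the \emph{integrability} of a vector field can often be read from the \emph{variational equations} along a single solution. Morales-Ruiz, Ramis and Sim\'o~\cite{MRS} expressed them, for Hamiltonian systems and at every order, through differential Galois groups, and Ayoul and Zung~\cite{AZ} transferred their theorem to general fields. From these results Acosta-Hum\'anez, L\'azaro, Morales-Ruiz and Pantazi~\cite{ALMP} derived an explicit criterion in the plane. Our purpose is to prove that criterion directly and to determine for which orders it holds.

Take $P,Q\in\C[x,y]$ with $P\neq0$, and set
\[
X=P\,\partial_x+Q\,\partial_y,\qquad f=\frac QP,\qquad Y=\partial_x+f\,\partial_y .
\]
The foliation of $X$ is given by $y'=f(x,y)$, that is, by the field $Y$. Let $\Gamma: y=\varphi(x)$ be a solution with $\varphi\in\C(x)$, and fix a point $(x_0,\varphi(x_0))$ at which $f$ is holomorphic. The solution with initial value $\varphi(x_0)+\eps$ has an expansion
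\[
\varphi(x)+\sum_{k\geq1}\varphi_k(x)\frac{\eps^k}{k!},
\]
whose coefficients solve the variational equations. As in~\cite{ALMP}, write
\[
\beta_k=\frac{\partial^kf}{\partial y^k}(x,\varphi(x)),\qquad \alpha=\beta_1,
\]
\[
\omega=\varphi_1=\exp\int_{x_0}^x\alpha,\qquad
\theta_{k-1}=\int_{x_0}^x\beta_k\,\omega^{k-1}.
\]

\begin{definition}\label{def}
A planar rational field is \emph{rationally integrable} if
\begin{itemize}
\item[(a)] it commutes with a rational field which is linearly independent of it over $\C(x,y)$, or
\item[(b)] it has a non-constant rational first integral.
\end{itemize}
The foliation of $X$ is called rationally integrable if $Y$ is.
\end{definition}

The hypotheses of the criterion are the following, with $k\geq2$.
\begin{itemize}
\item[(H1)] The equation $\omega'=\alpha\omega$ has an irregular singular point: $\alpha$ has a finite pole of order at least $2$, or $\alpha$ does not vanish at infinity. In addition, $\alpha$ has integer residues.
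\item[(Hk)] $\theta_{k-1}\notin\C(x,\omega)$.
\end{itemize}

The main theorem of~\cite{ALMP} (Theorem~3.4; all references are to the arXiv version) asserts that (H1) and any one (Hk) prevent $X$ and its foliation from being rationally integrable. The announced goal of that paper is to exclude~(b), but its definition of integrability includes~(a) as well. We prove the exclusion of~(b) for every $k$, and that of~(a) for $k=2,3$. \emph{The remaining assertion, the exclusion of~(a) for $k\geq4$, is false}, so it has to be corrected.

\begin{thmA}
Assume \textup{(H1)}.
\begin{itemize}
\item[(i)] The fields $X$ and $Y$ have no non-constant rational first integral, whether or not any \textup{(Hk)} holds.
\item[(ii)] If \textup{(H2)} or \textup{(H3)} holds, then neither $X$ nor its foliation is rationally integrable.
\end{itemize}
\end{thmA}

The full conclusion holds at every order if one tests the solution $\varphi_k$ of the variational equation in place of $\theta_{k-1}$.

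\begin{thmB}
Assume \textup{(H1)}, and that $\varphi_k\notin\C(x,\omega)$ for some $k\geq2$. Then neither $X$ nor its foliation is rationally integrable.
\end{thmB}

The next result shows that a correction is unavoidable.

\begin{thmC}
Along $y=0$, the quadratic field
\begin{equation}\label{example}
X=(x-2y+xy-y^2)\,\partial_x+(xy-y-y^2)\,\partial_y
\end{equation}
satisfies \textup{(H1)}, and it satisfies \textup{(Hk)} for every $k\geq4$. Nevertheless it commutes with the independent field $Z=y\,\partial_x+y\,\partial_y$, and both $X$ and its foliation are rationally integrable.
\end{thmC}

\begin{remark}
For $\alpha=R/S$, the condition at infinity in (H1) is $\deg R\geq\deg S$. In~\cite{ALMP} the inequality is printed the other way round, although the lines following it identify the hypothesis with the presence of an irregular singular point. We follow that explanation. With the printed inequality the theorem would fail already for $k=2$: along $y=0$, with $x_0=1$, the field $x^2\partial_x+(xy+y^2)\partial_y$ has $\alpha=1/x$, $\omega=x$ and $\theta_1=2\log x$, and it commutes with $(y^2/x)\partial_y$. The field~\eqref{example} has $\deg R=\deg S$, so Theorem~C holds under either reading.
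\end{remark}

The earlier treatments known to us are all Galoisian. The proof in~\cite{ALMP} combines~\cite{MRS} and~\cite{AZ} with a computation of Galois groups and the Galois correspondence. The extensions by Acosta-Hum\'anez and Yagasaki~\cite{AY,Ya} also start from~\cite{AZ}, and the alternative suggested in~\cite{ALMP} goes through Casale's work~\cite{Ca} on the Malgrange pseudogroup. The proofs of Theorems~A, B and~C below use no Galois theory and quote no theorem.

Their ingredients are classical. Passing to the lowest order term of a first integral along a solution is the first step of Ziglin's method~\cite{Zi}; Huang, Shi and Yang~\cite{HSY} do the same for Jacobi multipliers. That a symmetry yields an inverse integrating factor is due to Lie (see the survey~\cite{GG}). Garc\'ia, Giacomini and Grau~\cite{GGG} expanded such a factor in a transversal coordinate, and related it to the flow, in order to study limit cycles. What is observed here is that under (H1) the two coefficients following the lowest one give $\theta_1$ and $\theta_2$ explicitly.

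Section~\ref{sA} contains the whole proof of Theorem~A. Section~\ref{sB} deals with higher orders and proves Theorem~B. The example of Theorem~C is worked out in Section~\ref{sC}, and Section~\ref{sconj} answers the conjecture of~\cite{ALMP}.

\section{Proof of Theorem A}\label{sA}

The birational change $y\mapsto y-\varphi(x)$ preserves rational integrability, rational first integrals and the functions $\beta_k$, $\varphi_k$. So we may suppose that $\Gamma$ is $y=0$ and that
\[
f=a_1y+a_2y^2+a_3y^3+\cdots,\qquad a_1=\alpha,\quad a_k=\beta_k/k! .
\]
We expand rational functions as Laurent series in $y$, that is, in $\C(x)((y))$. Both $\partial_x$ and $\partial_y$ act term by term.

\begin{lemma}\label{lowest}
Assume \textup{(H1)}. If $n\in\Z$ and $V\in\C(x)((y))$ is a non-zero solution of $Y(V)=nf_yV$, then the lowest term of $V$ is $c\,y^n$ with $c\in\C^*$.
\end{lemma}

\begin{proof}
Let $h(x)y^m$ be the lowest term. The coefficient of $y^m$ in the equation gives $h'/h=(n-m)\alpha$. The logarithmic derivative of a rational function has only simple poles and vanishes at infinity. By (H1), $m=n$, and then $h'=0$.
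\end{proof}

\begin{proof}[Proof of Theorem A]
(i) The fields $X$ and $Y$ have the same first integrals. If $H$ is a non-constant rational one, the lemma with $n=0$ gives $H=c+O(y)$ with $c\in\C$. Then $H-c$ contradicts the lemma.

(ii) By (i), only case (a) has to be excluded. Let $Z$ be a rational field, independent of $Y$, which commutes with $gY$, where $g=P$ or $g=1$. Write $Z=AY+v\,\partial_y$ with $A,v$ rational and $v\neq0$. Then
\[
0=[gY,Z]=\bigl(gY(A)-Z(g)\bigr)\,Y+g\bigl(Y(v)-f_yv\bigr)\,\partial_y ,
\]
so $Y(v)=f_yv$. By the lemma with $n=1$, after dividing $v$ by a constant,
\begin{equation}\label{sym}
v_x=f_yv-fv_y,\qquad v=y+v_2y^2+v_3y^3+\cdots\in\C(x)[[y]].
\end{equation}
With $v_1=1$ we have $f_yv-fv_y=\sum_{i,j\geq1}(i-j)a_iv_j\,y^{i+j-1}$. The coefficients of $y^2$ and $y^3$ in~\eqref{sym} therefore give
\[
v_2'+\alpha v_2=a_2,\qquad v_3'+2\alpha v_3=2a_3 .
\]
Multiplying by $2\omega$ and by $3\omega^2$ respectively, and integrating, we get
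\begin{equation}\label{thetas}
\theta_1=2v_2\,\omega+\text{const},\qquad \theta_2=3v_3\,\omega^2+\text{const}.
\end{equation}
Hence both (H2) and (H3) fail.
\end{proof}

\begin{remark}
The condition on the residues was not used. From (H1) we needed only that $h'=n\alpha h$ has no solution $h\in\C(x)\setminus\{0\}$ for an integer $n\neq0$. Thus Theorem~A, and likewise Theorem~B, holds whenever $\omega$ is transcendental over $\C(x)$.
\end{remark}

\section{The variational equations of higher order}\label{sB}

We keep the coordinates of Section~\ref{sA}. It was shown there that, under (H1), rational integrability of $X$ or $Y$ produces a solution of~\eqref{sym}. Theorem~B is therefore a consequence of the following statement.

\begin{proposition}\label{allorders}
If~\eqref{sym} has a solution, then $\varphi_k\in\C(x)[\omega]$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Let $\Phi=\sum_{k\geq1}\varphi_k\eps^k/k!$, regarded as a formal series whose coefficients are meromorphic germs at $x_0$. Since $\Phi_x=f(x,\Phi)$, both $\Phi_\eps=\omega+O(\eps)$ and $v(x,\Phi)=\omega\eps+O(\eps^2)$ satisfy the linear equation $W_x=f_y(x,\Phi)W$. Their quotient is thus independent of $x$:
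\[
v(x,\Phi)=(\eps+c_2\eps^2+\cdots)\,\Phi_\eps,\qquad c_j\in\C .
\]
The coefficient of $\eps^k/k!$ is $\varphi_k$ on the left and $k\varphi_k$ on the right, up to elements of $\C(x)[\varphi_1,\dots,\varphi_{k-1}]$. So $(k-1)\varphi_k$ belongs to this ring, and the claim follows by induction from $\varphi_1=\omega$.
\end{proof}

\begin{remark}\label{galois}
Under (H1), Theorem~B detects everything that the Galoisian test does. The linearised variational equation of order $k$ has a fundamental matrix whose entries are polynomials in $\varphi_1,\dots,\varphi_k$. If these functions lie in $\C(x,\omega)$, so does its Picard--Vessiot field $L_k$, and its Galois group is abelian. A non-abelian group therefore implies the hypothesis of Theorem~B.
\end{remark}

\begin{remark}
For computations it is easier to use~\eqref{sym} itself. Its coefficient of $y^k$ is the Risch equation
\begin{equation}\label{risch}
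v_k'+(k-1)\alpha v_k=(k-1)a_k+\sum_{\substack{i+j=k+1\\ i,j\geq2}}(i-j)\,a_iv_j .
\end{equation}
Under (H1) the homogeneous equation has no non-zero rational solution for $k\geq2$. So these equations can be tested one after another by Risch's algorithm~\cite{Ri}, with no choices to make, and the first one without a rational solution proves non-integrability.

Hypothesis (Hk) corresponds to dropping the sum in~\eqref{risch}. This is legitimate if $\beta_j=0$ for $2\leq j\leq k/2$. Indeed,~\eqref{risch} then gives $v_j=0$ in the same range, and each term of the sum with $i\neq j$ has $\min(i,j)\leq k/2$. So the sum vanishes and $\theta_{k-1}=\frac{k!}{k-1}v_k\omega^{k-1}+\text{const}$. Under this extra condition, which is empty for $k=2,3$, the theorem of~\cite{ALMP} holds with its original hypothesis (Hk).
\end{remark}

\section{An example: proof of Theorem C}\label{sC}

Let $X$ be the field~\eqref{example}, and put $s=x-y$. In the coordinates $(s,y)$,
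\begin{equation}\label{normal}
X=s\,\partial_s+(s-1)y\,\partial_y,\qquad Z=y\,\partial_y .
\end{equation}
These fields commute and are independent, so $X$ is rationally integrable. Back in the coordinates $(x,y)$ we have $Z=yY+v\,\partial_y$ with $v=y(1-f)\neq0$. The bracket computation of Section~\ref{sA} gives $[Y,v\,\partial_y]=0$, so the foliation is rationally integrable too.

Along $y=0$ we find $\alpha=(x-1)/x$. Hence (H1) holds, and $\omega$ is a constant multiple of $\rme^x/x$. Every element of $\C(x,\omega)$ is then meromorphic on $\C$, and its derivative has no residues. To prove (Hk) it is thus enough to show that $\beta_k\omega^{k-1}$ has a non-zero residue at $x=0$.

With $t=1/x$, write
\[
1-f=\frac{1-ty}{1-(2t-1)y-ty^2}=\sum_{k\geq0}b_k(t)\,y^k ,
\]
so that $\beta_k=-k!\,b_k$ for $k\geq1$. We have $b_0=1$, $b_1=t-1$ and
\[
b_k=(2t-1)b_{k-1}+t\,b_{k-2}\qquad(k\geq2).
\]
Thus $b_2=2t^2-2t+1$ and $b_3=4t^3-5t^2+3t-1$, and by induction
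\[
b_k=2^{k-1}t^k-(k+2)2^{k-3}t^{k-1}+\cdots\in\Z[t]\qquad(k\geq2).
\]

Fix $k\geq4$, put $n=k-1$ and write $b_k=\sum_{j=0}^kd_jt^j$. The residue of $b_k(1/x)\,\rme^{nx}x^{-n}$ at $x=0$ is
\[
\sum_{j=0}^kd_j\frac{n^{n+j-1}}{(n+j-1)!}=\frac{n^{n-1}}{(2n)!}\,N,
\qquad N=\sum_{j=0}^kd_j\,n^j\frac{(2n)!}{(n+j-1)!}\in\Z .
\]
The terms of $N$ with $j\leq k-2$ are multiples of $2n-1$. Hence
\[
N\equiv n^k(d_k+2d_{k-1})=-k\,2^{k-2}n^k\pmod{2n-1}.
\]
Both $2$ and $n$ are prime to $2n-1=2k-3$, and $0<k<2k-3$ because $k\geq4$. So $N\neq0$, and (Hk) holds. This proves Theorem~C.\qed

\begin{remark}
The step which fails in~\cite[Proposition~3.3]{ALMP} is the claim that $\theta_{k-1}\in L_k$; the same reduction appears in~\cite[Section~3.1]{AY}. Solving the variational equations gives
\[
\varphi_2=\omega\theta_1,\qquad
\varphi_3=\omega\Bigl(\theta_2+\frac32\theta_1^2\Bigr),
\]
\[
\varphi_4=\omega\Bigl(\theta_3+4\theta_1\theta_2+3\theta_1^3+2\int_{x_0}^x\theta_1\theta_2'\Bigr).
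\]
The claim is therefore correct for $k=2,3$. At order $4$ a further quadrature appears, and it can cancel the part of $\theta_3$ lying outside $\C(x,\omega)$. For the field~\eqref{example}, Proposition~\ref{allorders} and Remark~\ref{galois} give $L_k\subset\C(x,\omega)$ for all $k$. The applications in~\cite[Section~6]{ALMP} use only $k=2$, so this gap does not affect them.
\end{remark}

\section{The conjecture on elementary first integrals}\label{sconj}

It is conjectured in~\cite[Section~7]{ALMP} that (H1) and (Hk), for some $k\geq2$, exclude even an elementary first integral. To decide this we use one published result, which plays no part in the previous sections.

\begin{theorem}[Prelle--Singer \cite{PS}]
If the polynomial field $P\,\partial_x+Q\,\partial_y$ has an elementary first integral, then there are an algebraic function $\mu\neq0$ and an integer $n\geq1$ such that $\mu^n\in\C(x,y)$ and $(\mu P)_x+(\mu Q)_y=0$.
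\end{theorem}

\begin{cor}
The conjecture is true for $k=2,3$ and false for every $k\geq4$. It is true for every $k\geq2$ if \textup{(Hk)} is replaced by $\varphi_k\notin\C(x,\omega)$.
\end{cor}

\begin{proof}
Assume (H1), and suppose that $X$ has an elementary first integral. The rational function $V=(\mu P)^{-n}$ satisfies $Y(V)=nf_yV$, and this equation is preserved when $\Gamma$ is moved to $y=0$. By Lemma~\ref{lowest}, after division by a constant, $V=y^n(1+O(y))$. The binomial series provides an $n$-th root $v=y+O(y^2)$ of $V$ in $\C(x)[[y]]$, and this root solves~\eqref{sym}. Now~\eqref{thetas} shows that (H2) and (H3) fail, and Proposition~\ref{allorders} shows that every $\varphi_k$ lies in $\C(x,\omega)$.

On the other hand, by~\eqref{normal} the field of Theorem~C has the elementary first integral $ys\,\rme^{-s}=y(x-y)\rme^{y-x}$.
\end{proof}

\end{document}
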